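# The monodromy invariants of the sixth Painlevé equation in terms of Stokes matrices: a short proof, including coalescing eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degano and Guzzetti expressed the traces $p_{jk}=\operatorname{tr}(\mathcal M_j\mathcal M_k)$ of the $2\times2$ Fuchsian system of Painlevé VI through the Stokes matrices of the dual $3\times3$ irregular system. Their theorem allows integer exponents and the coalescence of two eigenvalues. We give a short proof in the same generality, using only classical facts on linear ODEs. The monodromy is obtained by crossing one branch cut with the Laplace transforms of two canonical solutions. The coalescent case reduces to the eigenvalues of one residue. Neither connection coefficients nor the deformation theory of Stokes matrices are needed.

## 1. Introduction

The sixth Painlevé equation PVI, with parameters $\theta_1,\theta_2,\theta_3,\theta_\infty$, governs the isomonodromic deformations of a $2\times2$ system

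$$
\frac{d\Phi}{d\lambda}=\sum_{k=1}^3\frac{\mathcal A_k(u)}{\lambda-u_k}\,\Phi ,
\tag{1.1}
$$

where $\mathcal A_k$ has eigenvalues $\pm\theta_k/2$ and $\sum_k\mathcal A_k=\operatorname{diag}(-\theta_\infty/2,\theta_\infty/2)$; see [JM]. Let $\mathcal M_1,\mathcal M_2,\mathcal M_3$ be its monodromy matrices. The connection formulae for PVI [J] are written in terms of the invariants

$$
p_{jk}=\operatorname{tr}(\mathcal M_j\mathcal M_k),\qquad j\ne k .
$$

By work of Harnad [H] and Mazzocco [Maz], PVI also governs the deformations of a $3\times3$ system

$$
\frac{dY}{dz}=\Big(U+\frac{V}{z}\Big)Y,\qquad U=\operatorname{diag}(u_1,u_2,u_3).
\tag{1.2}
$$

After rederiving this equivalence, Degano and Guzzetti proved their main new result [DG, Theorem 3.1], which is the subject of this note. If $\mathbb S_1,\mathbb S_2$ are the Stokes matrices of (1.2) and $\prec$ is the dominance order, then

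$$
p_{jk}=2\cos\pi(\theta_j-\theta_k)-e^{i\pi(\theta_j-\theta_k)}(\mathbb S_1)_{jk}(\mathbb S_2^{-1})_{kj},\qquad j\prec k .
\tag{1.3}
$$

For a pair of coalescing eigenvalues the second term is absent. The formula was later used in [WXX] to reinterpret Jimbo's results.

The proof in [DG] rests on [G1, G2], which extend the method of Balser, Jurkat and Lutz [BJL2]. One selects solutions of a $3\times3$ Fuchsian system by their behaviour at the poles, with four cases according to the exponent. Their connection coefficients are then related to the Stokes matrices and followed through the coalescence, in the framework of [CDG]. The descent to dimension two requires further cases, because the selected solutions can be dependent. Another known route from monodromy to Stokes matrices goes through $\mathcal D$-modules and perverse sheaves [DHMS]. Sabbah [Sa] used it to reprove the vanishing of Stokes entries at a coalescence.

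### Results

We prove the whole of [DG, Theorem 3.1], stated below as **Theorem 3.1**. There are two simplifications.

**(1)** At fixed $u$, we take Laplace transforms of the canonical solutions $Y_1,Y_2$ of (1.2). The $k$-th column of each transform has just one branch cut, and the two cuts leave $u_k$ in opposite directions. This provides a basis of solutions that are holomorphic across the $k$-th cut, and the monodromy matrix can be read off. We use no local expansions at the poles, Gamma factors, determinant formula, or factorization of the Stokes matrices along individual rays. Integer exponents need no separate treatment.

**(2)** The Fuchsian system extends to a flat connection that has no pole along $u_j=u_k$. So $p_{jk}$ for a coalescing pair can be computed at the coalescence point, where it is the trace of a local monodromy. We use neither the constancy of the Stokes matrices nor the vanishing theorem of [CDG, G2, Sa].

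Several ingredients have earlier sources.

- The integrals in Step 1 go back to Schäfke [Sc]. Klimeš [K] presents them as co-Floquet solutions and relates their monodromy to Stokes matrices, using Borel sums and the Okubo–Kohno determinant formula. This is the closest earlier work. Solutions singular at only one finite pole also appear in [BJL2, G1].
- The identity in Proposition 3.1 is found in [G1, Corollary I], for the matrix of selected solutions, which need not be fundamental.
- The scalar shift of $V$ is used in [BJL2, B, DG]. The relation between traces in dimensions three and two is in [B].
- The normal crossing geometry of Step 5 is exploited in [G2, Sa].

The contribution here is the direct argument. None of these results is assumed.

## 2. The irregular system and the associated Fuchsian system

We adopt the setting of [DG]. Let $\Delta=\bigcup_{j\neq k}\{u_j=u_k\}\subset\mathbb C^3$, and let $\mathbb D$ be an open polydisc with centre $u^*$, of one of two kinds.

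*Case 1.* The components of $u^*$ are distinct.

*Case 2.* Exactly two components of $u^*$ coincide.

We fix $\tau\in\mathbb R$ and require that

$$
\operatorname{Re}\big(e^{i\tau}(u_j-u_k)\big)\neq0\quad\text{on }\mathbb D,\qquad\text{whenever }u_j^*\neq u_k^* .
\tag{2.1}
$$

For such a pair, we write $j\prec k$ if this real part is negative.

The matrix $V(u)$ is holomorphic on $\mathbb D$. In Case 2, if $u_j^*=u_k^*$ with $j\ne k$, the entries $V_{jk}$ and $V_{kj}$ vanish on $u_j=u_k$. Let $e_k$ be the standard basis vectors and $E_k=e_ke_k^{T}$. In both cases the form

$$
W=\sum_{j\neq k}E_jVE_k\;d\log(u_j-u_k)
$$

is holomorphic on $\mathbb D$. The deformation hypothesis is the Frobenius integrability of

$$
dY=\big((U+V/z)\,dz+z\,dU+W\big)Y .
$$

Comparing powers of $z$ in the integrability condition gives

$$
dV=[W,V],\qquad dW=W\wedge W .
\tag{2.2}
$$

Finally, the diagonal part of $V$ is $-\Theta$, where $\Theta=\operatorname{diag}(\theta_1,\theta_2,\theta_3)$, and $V$ has distinct eigenvalues $\mu_1,0,\mu_3$, where

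$$
\mu_{1}=\tfrac12(\theta_\infty-\theta_1-\theta_2-\theta_3),\qquad \mu_3=\mu_1-\theta_\infty .
$$

By (2.2), the system $dG=WG$ has holomorphic invertible solutions on $\mathbb D$, and $G^{-1}VG$ is constant. Choose $G$ so that $G^{-1}VG=\widehat\mu:=\operatorname{diag}(\mu_1,0,\mu_3)$, and put

$$
B_k=-E_kV,\qquad \widetilde B_k=G^{-1}B_kG=-G^{-1}E_kG\,\widehat\mu .
$$

Since $\widetilde B_ke_2=0$, the matrix $\widetilde B_k$ induces an operator $A_k$ on $\mathbb C^3/\mathbb Ce_2$. Its matrix is obtained by deleting the second row and column. The system (1.1) attached to $V$ in [DG] has residues

$$
\mathcal A_k=A_k-\tfrac12\theta_kI .
$$

They are holomorphic on all of $\mathbb D$.

**Lemma 2.1.** *The Pfaffian system*

$$
d\Phi=\sum_{k=1}^3\mathcal A_k\;d\log(\lambda-u_k)\;\Phi
\tag{2.3}
$$

*is integrable on* $Z=\{(\lambda,u)\in\mathbb C\times\mathbb D:\ \lambda\neq u_1,u_2,u_3\}$.

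*Proof.* Off $\Delta$, the definition of $W$ gives

$$
d\widetilde B_k=-G^{-1}[E_k,W]\,VG=\sum_{j\neq k}[\widetilde B_j,\widetilde B_k]\;d\log(u_j-u_k).
$$

These equations pass to the quotient, and they are unaffected by subtracting constant scalars. So the $\mathcal A_k$ satisfy the Schlesinger equations, which are the integrability condition of (2.3) off $\Delta$. The coefficients of (2.3) are holomorphic on $Z$, so integrability holds on $Z$ by continuity. $\square$

## 3. Monodromy data

Call $u$ *admissible* if the numbers $\operatorname{Re}(e^{i\tau}u_k)$ are pairwise distinct. In Case 1 every point of $\mathbb D$ is admissible. In Case 2 this holds outside a real hypersurface.

The only result we need about irregular singularities is the classical one that defines the Stokes matrices [W, BJL1]. It holds in any dimension, for any matrix $V$ with diagonal part $-\Theta$.

> For fixed admissible $u$ and $\nu=1,2,3$, system (1.2) has a unique fundamental solution $Y_\nu$ on the universal cover of $\mathbb C\setminus\{0\}$ such that, uniformly as $z\to\infty$,
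> $$Y_\nu(z)=\big(I+O(1/z)\big)z^{-\Theta}e^{zU},\qquad \tau+(\nu-2)\pi\le\arg z\le\tau+(\nu-1)\pi. \tag{3.1}$$

**Definition 3.1.** The *Stokes matrices* at $u$ are given by $Y_2=Y_1\mathbb S_1$ and $Y_3=Y_2\mathbb S_2$.

We also use two standard facts about a simple pole at $t=0$ with residue $R$, valid with or without resonance [W].

- **(a)** If the eigenvalues of $R$ have positive real parts, then for some $\varepsilon>0$ every solution is $O(|t|^\varepsilon)$ as $t\to0$ with bounded argument.
- **(b)** The local monodromy has trace $\operatorname{tr}e^{2\pi iR}$.

In the $\lambda$-plane, let $L_k$ be the closed half-line from $u_k$ in the direction $3\pi/2-\tau$, and set

$$
\mathcal P=\{(\lambda,u)\in\mathbb C\times\mathbb D:\ \lambda\notin L_1\cup L_2\cup L_3\}.
$$

For admissible $u$, the loop $\gamma_k$ goes once anticlockwise around $u_k$, crossing $L_k$ once and no other cut. Continuation along it sends a fundamental solution $\Phi$ on the cut plane to $\Phi\mathcal M_k$. At a non-admissible $u\notin\Delta$ two cuts overlap, and we take the loops from a nearby admissible point. The proof shows that this choice does not matter.

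**Theorem 3.1** (Degano–Guzzetti). *In Cases 1 and 2, system (1.1) has a fundamental solution $\Phi(\lambda,u)$, holomorphic on $\mathcal P$, whose monodromy matrices do not depend on $u\in\mathbb D\setminus\Delta$. Let $\mathbb S_1,\mathbb S_2$ be the Stokes matrices at any admissible point of $\mathbb D$. Then*

$$
p_{jk}=p_{kj}=2\cos\pi(\theta_j-\theta_k)-e^{i\pi(\theta_j-\theta_k)}(\mathbb S_1)_{jk}(\mathbb S_2^{-1})_{kj}\qquad\text{if }j\prec k,
\tag{3.2}
$$

$$
p_{jk}=2\cos\pi(\theta_j-\theta_k)\qquad\text{if }j\neq k\text{ and }u_j^*=u_k^* .
\tag{3.3}
$$

**Remark 3.1.** In [DG] the Stokes matrices are regarded, by means of [CDG], as constants attached to the whole polydisc. By uniqueness in (3.1), those constants are the matrices of Definition 3.1 at any admissible point. Restricting $\Phi$ to a neighbourhood of a point of $\mathbb D\setminus\Delta$ therefore gives the statement of [DG]. Replacing $V$ by $V-I$ in (1.2), as is allowed there, multiplies each $Y_\nu$ by $z^{-1}$ and leaves the Stokes matrices unchanged.

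### 3.1. Proof of Theorem 3.1

The substitution $(z,\lambda,u)\mapsto(e^{-i\tau}z,e^{i\tau}\lambda,e^{i\tau}u)$ conjugates both Stokes matrices by the diagonal matrix $e^{i\tau\Theta}$. This does not change (3.2), so **we assume $\tau=0$**. The cuts $L_k$ then point vertically downwards.

Steps 1–3 prove the following statement, in which $u$ is fixed.

**Proposition 3.1.** *Let $U=\operatorname{diag}(u_1,\dots,u_n)$ with $\operatorname{Re}u_1<\dots<\operatorname{Re}u_n$, and let $V$ be any $n\times n$ matrix, with diagonal entries $-\theta_k$. The monodromy matrices $M_k$ along $\gamma_k$ of any fundamental solution of*

$$
(\lambda-U)\frac{d\Psi}{d\lambda}=-V\Psi
\tag{3.4}
$$

*satisfy, for $j<k$,*

$$
\operatorname{tr}(M_jM_k)=n-2+e^{2\pi i\theta_j}+e^{2\pi i\theta_k}-e^{2\pi i\theta_j}(\mathbb S_1)_{jk}(\mathbb S_2^{-1})_{kj}.
\tag{3.5}
$$

In Steps 1 and 2 we suppose that all eigenvalues of $V$ have positive real part. Step 3 removes this assumption.

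#### Step 1. Two Laplace transforms

By (3.1), $z^{-\Theta}e^{zU}\,\mathbb S_\nu\,e^{-zU}z^{\Theta}\to I$ along $\arg z=(\nu-1)\pi$. Hence $\mathbb S_1$ is upper triangular and $\mathbb S_2$ is lower triangular, both with unit diagonal. Uniqueness gives $Y_3(ze^{2\pi i})=Y_1(z)e^{-2\pi i\Theta}$. Thus

$$
Y_2(z)=Y_1(z)\,\mathbb S_1,\qquad Y_2(ze^{2\pi i})=Y_1(z)\,T,\qquad T:=e^{-2\pi i\Theta}\,\mathbb S_2^{-1},
\tag{3.6}
$$

where $T$ is lower triangular and $T_{kk}=e^{-2\pi i\theta_k}$.

Define

$$
\begin{aligned}
\psi_k(\lambda)&=\int_0^{\infty e^{i\varphi}}e^{-\lambda z}\,Y_1(z)e_k\,\frac{dz}{z}, &&\quad -\pi\le\varphi\le0,\\[1ex]
\chi_k(\lambda)&=\int_0^{\infty e^{i\varphi}}e^{-\lambda z}\,Y_2(z)e_k\,\frac{dz}{z}, &&\quad\ \ \, 0\le\varphi\le\pi,
\end{aligned}
$$

where $\varphi$ is chosen so that $\operatorname{Re}\big(e^{i\varphi}(\lambda-u_k)\big)>0$. The integrals converge at $0$ by (a) and at $\infty$ by (3.1), locally uniformly in $\lambda$.

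For a given $\lambda$ the permitted angles form an interval, so by Cauchy's theorem the value does not depend on $\varphi$. A permitted angle exists for $\psi_k$ unless $\lambda-u_k\in-i[0,\infty)$, and for $\chi_k$ unless $\lambda-u_k\in i[0,\infty)$. Therefore:

> $\psi_k$ is holomorphic off the downward half-line $L_k$, and $\chi_k$ is holomorphic off the upward half-line from $u_k$.

Both functions solve (3.4). Indeed, let $y$ be the column being transformed and $f$ its transform. Integration by parts produces no boundary terms and gives

$$
(\lambda-U)f'=-\int e^{-\lambda z}(\lambda-U)\,y\,dz=-\int e^{-\lambda z}(y'-Uy)\,dz=-Vf .
$$

The matrix $\Psi=(\psi_1|\cdots|\psi_n)$ is a fundamental solution on the cut plane. To see this, note that for $\operatorname{Re}\lambda>\operatorname{Re}u_n$ we may take $\varphi=0$ in every column. For a constant vector $c$, the function $\Psi c$ is then the ordinary Laplace transform of $Y_1(z)c/z$. That transform is injective, so $\Psi c\equiv0$ forces $c=0$.

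#### Step 2. Crossing a cut

Transform the $k$-th columns of the two relations (3.6). We obtain

$$
\chi_k=
\begin{cases}
\Psi\,\mathbb S_1e_k, & \operatorname{Re}\lambda>\operatorname{Re}u_k,\\[0.5ex]
\Psi\,Te_k, & \operatorname{Re}\lambda<\operatorname{Re}u_k.
\end{cases}
\tag{3.7}
$$

In the first line we take $\varphi=0$. Only the $\psi_j$ with $j\le k$ occur, and this angle is permitted for each of them. In the second line we take $\varphi=\pi$ for $\chi_k$ and $\varphi=-\pi$ for the $\psi_j$. Only those with $j\ge k$ occur, and again the angle is permitted.

The loop $\gamma_k$ crosses $L_k$ from left to right, and in doing so turns $\Psi$ into $\Psi M_k$. The functions $\psi_j$ with $j\ne k$, and the function $\chi_k$, are holomorphic at the crossing point. Hence

$$
M_ke_j=e_j\quad(j\neq k),\qquad M_k\,Te_k=\mathbb S_1e_k .
$$

It follows that $(\mathbb S_1-T)e_k=(M_k-I)Te_k=T_{kk}(M_k-I)e_k$. In other words,

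$$
M_k=I+CE_k,\qquad C:=(\mathbb S_1-T)\,e^{2\pi i\Theta}.
\tag{3.8}
$$

The diagonal entries of $C$ are $C_{kk}=e^{2\pi i\theta_k}-1$. For $j<k$,

$$
C_{jk}=e^{2\pi i\theta_k}(\mathbb S_1)_{jk},\qquad C_{kj}=-e^{2\pi i(\theta_j-\theta_k)}(\mathbb S_2^{-1})_{kj}.
$$

Substituting into $\operatorname{tr}(M_jM_k)=n+C_{jj}+C_{kk}+C_{jk}C_{kj}$ gives (3.5). This trace is the same for every fundamental solution.

#### Step 3. Arbitrary $V$

Replace $V$ by $V+sI$, with $s\in\mathbb C$. Then $\theta_k$ becomes $\theta_k-s$ and $Y_\nu$ becomes $z^sY_\nu$. The Stokes matrices do not change, so the right side of (3.5) is entire in $s$.

The left side is entire too. It can be computed from the solution of (3.4) that equals $I$ at a fixed base point, and the coefficients of (3.4) are entire in $s$.

By Step 2 the two sides agree when $\operatorname{Re}s$ is large. Hence they agree at $s=0$, which proves Proposition 3.1.

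#### Step 4. From dimension three to dimension two

Return to the setting of Section 2 and fix an admissible $u$. After relabelling the indices, Proposition 3.1 applies. For $X=G^{-1}\Psi$, system (3.4) reads

$$
\frac{dX}{d\lambda}=\sum_k\frac{\widetilde B_k}{\lambda-u_k}\,X .
$$

The constant vector $e_2$ is a solution, and it is fixed by the monodromy. The quotient of the solution space by $\mathbb Ce_2$ is the solution space of the system with residues $A_k$. Passing to this quotient lowers every monodromy trace by $1$.

Multiplication by $\prod_l(\lambda-u_l)^{-\theta_l/2}$ then gives the solutions of (1.1), and it multiplies the monodromy along $\gamma_k$ by $e^{-i\pi\theta_k}$. Therefore

$$
p_{jk}=e^{-i\pi(\theta_j+\theta_k)}\big(\operatorname{tr}(M_jM_k)-1\big).
$$

Together with (3.5) for $n=3$, this proves (3.2) at the chosen point $u$.

#### Step 5. Dependence on $u$ and coalescence

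For large $h$, the convex set $\mathcal H=\{\operatorname{Im}\lambda>h\}\times\mathbb D$ lies in $\mathcal P$. Translating $\lambda$ upwards moves any compact subset of $\mathcal P$ into $\mathcal H$ without leaving $\mathcal P$. So $\mathcal P$ is simply connected, and by Lemma 2.1 system (2.3) has a holomorphic fundamental solution $\Phi$ on it. The monodromy matrix of $\Phi$ along a loop in $Z$ is unchanged by homotopies that keep the base point in $\mathcal H$.

Fix $k$ and let $J=\{j: u_j^*=u_k^*\}$. Let $\Sigma$ be the smallest open vertical strip containing the factors of $\mathbb D$ indexed by $J$. By (2.1), the convex set $\Sigma\times\mathbb D$ meets the hyperplane $\lambda=u_j$ only if $j\in J$. All these hyperplanes pass through its point $(u_k^*,u^*)$.

A loop in $Z\cap(\Sigma\times\mathbb D)$ is determined up to homotopy by the winding numbers of the functions $\lambda-u_j$, $j\in J$. Indeed, this is true in the complement of these hyperplanes in $\mathbb C^4$, which is $(\mathbb C^*)^{|J|}\times\mathbb C^{4-|J|}$. Any homotopy there can be shrunk into $\Sigma\times\mathbb D$ by a homothety centred at $(u_k^*,u^*)$.

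For every $u\in\mathbb D\setminus\Delta$, the loop $\gamma_k$ can be drawn in $\Sigma$ with base point in $\mathcal H$. It winds once around $u_k$ and zero times around the other poles. Hence $\mathcal M_k$ is independent of $u$, and of the choice made when two cuts overlap. With Step 4, this proves everything except (3.3).

Suppose finally that $J=\{j,k\}$. The product of $\gamma_j$ and $\gamma_k$ has winding numbers $(1,1)$. So does a simple loop around the merged pole in the fibre $u=u^*$. By (b),

$$
p_{jk}=\operatorname{tr}\exp\big(2\pi i\,(\mathcal A_j+\mathcal A_k)(u^*)\big).
$$

At $u^*$ we have $V_{jk}=V_{kj}=0$, so $B_j+B_k=-(E_j+E_k)V$ has eigenvalues $\theta_j,\theta_k,0$. Passing to the quotient removes one eigenvalue $0$. Thus $A_j+A_k$ has eigenvalues $\theta_j,\theta_k$, and $\mathcal A_j+\mathcal A_k$ has eigenvalues $\pm(\theta_j-\theta_k)/2$. This gives (3.3) and completes the proof. $\square$
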